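\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\GW}{\mathbb{GW}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\MSpec}{MSpec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
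\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{HDT}[equation]{Hermitian Dilation Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Dilations and the Hermitian $K$-theory of toric schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Dilation Theorem for Hermitian $K$-theory, without inverting $2$.
For a positive affine monoid $A$, every sufficiently large dilation kills the
reduced Grothendieck--Witt groups of symmetric, alternating and quadratic forms
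over $k[A]$. The bound depends neither on the regular ring $k$ nor on the
degree. The only exception is degree $0$ for quadratic forms in characteristic
$2$, where the statement is false. We deduce this from a theorem about all
localizing invariants of Poincar\'e categories, which also contains the
$K$-theoretic Dilation Theorem of Corti\~nas, Haesemeyer, Walker and Weibel.
\end{abstract}

\maketitle

\section*{Introduction}

A commutative monoid $A$ has an endomorphism $\theta_c(a)=a^c$ for every
integer $c\ge2$, known as a \emph{dilation}. Gubeladze conjectured that
dilations act nilpotently on $K_*(k[A])/K_*(k)$ when $k$ is a regular ring and
$A$ is cancellative, torsionfree and without nontrivial units. Corti\~nas,
Haesemeyer, Walker and Weibel completed the proof for commutative $k$ in
\cite{CHWW}, where the result is called the \emph{Dilation Theorem}.

This paper extends their theorem from projective modules to forms. Given a
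commutative ring $R$ and a type of form, let $GW_n(R)$ be the $n$-th homotopy
group of the group completion of the groupoid of nondegenerate forms of that
type. For $n\ge1$, alternating forms give $\pi_nBSp(R)^+$ and quadratic forms
give $\pi_nBO_{\infty,\infty}(R)^+$.

\begin{HDT}\label{thm:affine}
Let $A\ne\{1\}$ be a submonoid of a torsionfree abelian group whose only unit is
$1$. Let $k$ be a regular commutative domain and let $n\ge0$. Let $GW$ refer to
\begin{enumerate}
\item[a)] symmetric bilinear forms;
\item[b)] alternating forms; or
\item[c)] quadratic forms, with $n\ge1$ if $k$ has characteristic $2$.
\end{enumerate}
Then for every sequence $\fc=(c_1,c_2,\dots)$ of integers $c_i\ge2$,
\[
GW_n(k)\xrightarrow{\ \cong\ }\varinjlim\nolimits_{\theta_{c_i}}GW_n(k[A]).
\]
If $A$ is finitely generated, there is an integer $c_0$, depending only on $A$,
such that $\theta_c$ is zero on $GW_n(k[A])/GW_n(k)$ for every $c\ge c_0$.
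In the case excluded in \textup{(c)}, both assertions are false.
\end{HDT}

Every regular commutative ring is a finite product of regular domains, so the
theorem settles the question for all such rings. It applies in particular to
$k=\Z$, and its case $n=0$ gives the same conclusions for the Witt groups.

In $K$-theory, regular rings containing $\Q$ were treated by Gubeladze
\cite{Gu05,Gu08}, rings of positive characteristic in \cite{CHWWp}, and mixed
characteristic in \cite{CHWW}. Gubeladze asked in \cite{Gu05} for a bound that
does not depend on the class to be killed. When $2$ is invertible, the Nil
groups of $GW$ are summands of those of $K$-theory \cite[Lemma 7.1]{KSW}, and
the first assertion of Theorem \ref{thm:affine} can be deduced from \cite{CHWW}.
No such reduction is available at the prime $2$, as the exception in (c) shows.
Stability for the symplectic $K_1$ of monoid rings is studied by Basu and Mathew
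in \cite{BM}.

As in \cite{CHWW}, the natural setting is that of monoid schemes. In Section
\ref{sec:poincare} we attach a Poincar\'e category $\cP(X)$, in the sense of
\cite{CDH1}, to each monoid scheme $X$ of finite type. For a localizing
invariant $F$ of Poincar\'e categories we put $F(X)=F(\cP(X))$. Coefficients are
part of $F$: for example, $X\mapsto K(X_\Lambda)$ arises in this way for every
ring $\Lambda$. We do not require $F$ to commute with filtered colimits.

\begin{thm}\label{thm:main}
Let $X$ be a monoid scheme of finite type whose stalks have torsionfree groups
of units. There is an integer $c_0$, depending only on $X$, such that the
following hold for every $c\ge c_0$ and every localizing invariant $F$ of
Poincar\'e categories.
\begin{enumerate}
\item If $\pi_nF(S)=0$ for all smooth monoids $S$ and all $n\ge n_0$, then
$\theta_c$ is zero on $\pi_nF(X)$ for all $n\ge n_0$.
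\item If $F(S)\simeq0$ for all smooth monoids $S$, then $\theta_c$ is
null-homotopic on $F(X)$.
\end{enumerate}
\end{thm}

The partially cancellative torsionfree monoid schemes of \cite{CHWW} satisfy the
hypothesis, but here $X$ need be neither separated nor partially cancellative.
Write $\GW^s$ for the nonconnective Grothendieck--Witt spectrum of homotopy
symmetric (or skew-symmetric) forms \cite{CHN}, and put
$\GW^sH(X_k)=|\GW^s(X_{k[\Delta^\bullet]})|$.

\begin{cor}\label{cor:schemes}
Let $X$ and $c_0$ be as in Theorem \ref{thm:main}, let $k$ be a regular
commutative ring and let $\Lambda$ be a $K$-regular associative ring. For
$c\ge c_0$, the dilation $\theta_c$ is null-homotopic on the fibers of
\[
\GW^s(X_k)\to\GW^sH(X_k)\qquad\text{and}\qquad K(X_\Lambda)\to KH(X_\Lambda).
\]
Hence both maps become equivalences in the colimit along any sequence $\fc$.
\end{cor}

The statement about the second map contains the Dilation Theorem of \cite{CHWW},
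since all the rings considered there are $K$-regular. From that paper we keep
the plan of proving descent along a resolution of singularities after dilating.
We use no trace maps; the argument takes place in Poincar\'e categories and has
four steps.

\smallskip
\noindent{\bf Step 1.} In Section \ref{sec:conductor} we compare a monoid with a
smooth toric scheme by a single square, which separates a component, normalizes
it and resolves it. The two sides agree once one element $g$ is inverted.

\noindent{\bf Step 2.} In Section \ref{sec:torsion} we show that a Poincar\'e
category on which a power of $g$ is naturally zero is equivalent, up to a
dilation, to its reduction modulo $g$. The model is the use of Frobenius by
Bhatt and Scholze \cite{BS} to obtain descent on perfect schemes. Dilations take
over the role that infinitesimal thickenings have in \cite{KST}.

\noindent{\bf Step 3.} In Section \ref{sec:descent} we embed the monoid and its
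resolution in one Poincar\'e category, so that both quotients are of the kind
treated in Step 2. This gives descent for every localizing invariant (Theorem
\ref{thm:descent}). The construction is a self-dual relative of the Auslander
orders of \cite{BD}. The idea of studying a pullback square through Verdier
quotients comes from Land and Tamme \cite{LT}.

\noindent{\bf Step 4.} Section \ref{sec:regular} verifies the hypothesis of
Theorem \ref{thm:main} for forms over regular rings, starting from the homotopy
invariance theorem of Calm\`es, Harpaz and Nardin \cite{CHN}. The main results
are proved in Section \ref{sec:main}. The bound $c_0$ is obtained there by a
product argument; we do not determine its best value.

\medskip
\noindent{\bf Some notation:} If $\theta$ is an endomorphism of $\cM$ and $F$ is
a functor to spectra, then $F^\theta(\cM)$ is the sequential colimit of $F(\cM)$
along $\theta$. For $\theta=\theta_c$ we write $F^{(c)}$. Gradings are
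homological, $\hom$ and $\nat$ denote spectra of maps and of natural
transformations, and a spectrum is \emph{$r$-truncated} if $\pi_n=0$ for $n>r$.

\noindent{\bf Monoid terminology:} We follow \cite{CHWWm}. Except in Theorem
\ref{thm:affine}, monoids are commutative and have an absorbing element $0$,
which is the zero of $k[A]$ and the base point of $\bS[A]=\Sigma^\infty A$.
Adjoining $0$ is denoted by a subscript $+$. A monoid is \emph{smooth} if it is
isomorphic to some $(\mathbb N^a\times\Z^b)_+$. A monoid scheme $(X,\cA)$ of
finite type has finitely many points; they form a poset, and $x\mapsto\cA_x$ is
a diagram indexed by it. We say that $X$ has \emph{torsionfree units} if every
group $\cA_x^\times$ is torsionfree. The \emph{rank} of $X$ is the largest rank
of these groups, or $-1$ if $X$ is empty. Terms defined for monoid schemes apply
to a monoid $A$ through $\MSpec(A)$.

\section{Conductor squares}\label{sec:conductor}

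For a monoid scheme $X$ of finite type, gluing the spectra of the rings
$\bS[\cA_x]$ gives a quasi-compact, quasi-separated spectral scheme $X_\bS$. We
write $R\Gamma(X)=\lim_x\bS[\cA_x]$ for its ring of global functions. This
section is devoted to the following statement.

\begin{prop}\label{prop:conductor}
Let $A\ne0$ be a finitely generated monoid with torsionfree units and no nonzero
nilpotent elements. There are an ideal $J\subseteq A$, an element $g\in J$, a
smooth separated toric monoid scheme $Y$ and a commutative square
\begin{equation}\label{sq:conductor}
\begin{CD}
D @>>> Y\\ @VVV @VVV\\ Z @>>> \MSpec(A),
\end{CD}
\end{equation}
where $Z=\MSpec(A/J)$ and $D\subset Y$ is defined by $g$, such that:
\begin{enumerate}
\item $g$ is cancellable in every stalk of $Y$, and $Y\setminus D$ is affine;
\item $R\Gamma$ takes \eqref{sq:conductor} to a cartesian square of spectra;
\item $Z$ has fewer points than $\MSpec(A)$, and $D$ has smaller rank than $A$.
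\end{enumerate}
\end{prop}

\begin{proof}
Choose a minimal prime $\fp$ of $A$. The nonunits of $A_\fp$ are nilpotent, hence
zero, so $A_\fp=G_+$ for a free abelian group $G$ of finite rank. If $f$ is the
product of those generators of $A$ which are not in $\fp$, then $A_\fp=A[1/f]$.
Let $\phi:A\to G_+$ be the localization and let $B$ be the normalization of
$\phi(A)$. Since $B$ is finitely generated as an $A$-set,
$f^lB\subseteq\phi(A)$ for large $l$. Since $\Z[A]$ is Noetherian, we may also
assume that $f^l$ kills the kernel of $\Z[A]\to\Z[G]$. Then $\phi$ is injective
on $f^lA$. Put
\[
g=f^{2l},\qquad J=\{a\in f^lA:\ \phi(a)\in gB\}.
\]
This is an ideal containing $g$. As $gB=f^l(f^lB)\subseteq\phi(f^lA)$, the map
$\phi:J\to gB$ is bijective. Therefore
\[
\bS[A]\simeq\bS[B]\times_{\bS[B/gB]}\bS[A/J].
\]

Let $Y\to\MSpec(B)$ be given by a regular subdivision of the cone dual to $B$.
Since $B[1/g]=G_+$, the complement of $D$ is the generic point of $Y$. This
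gives (1). At every other point of $Y$ the group of units has smaller rank than
$G$, and $\fp\notin Z$; this gives (3).

The map $\bS[B]\to R\Gamma(Y)$ is an equivalence. Indeed, both spectra are
bounded below, so this may be checked after tensoring with $\Z$. There it is the
combinatorial computation of \cite[\S3.5]{Fu}, which shows that toric
singularities are rational. Taking cofibers of $g$, we get
$\bS[B/gB]\simeq R\Gamma(D)$, and (2) follows.
\end{proof}

We call \eqref{sq:conductor} a \emph{conductor square}. Its maps commute with
all dilations.

\section{Poincar\'e categories of monoid schemes}\label{sec:poincare}

We first recall what we need from \cite{CDH1} and \cite{CDH2}. A
\emph{Poincar\'e category} is a small stable $\infty$-category $\cM$ with a
quadratic functor $Q$ from $\cM^{\mathrm{op}}$ to spectra, whose bilinear part
is $\hom(x,y^\vee)$ for a duality $y\mapsto y^\vee$. All our categories are
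idempotent complete; colimits and tensor products are completed accordingly.

\begin{enumerate}
\item[(P1)] There is a natural fiber sequence
$\hom(x,x^\vee)_{hC_2}\to Q(x)\to\hom(x,\lambda)$. The object
$\lambda\in\Ind\cM$ is the \emph{linear part}. A map of quadratic functors is an
equivalence exactly when it is one on bilinear and on linear parts
\cite[\S1.1]{CDH1}.
\item[(P2)] Limits and colimits exist and are computed on underlying categories.
The quadratic functor is the limit of the restrictions, respectively the colimit
of the left Kan extensions. Left Kan extension along $f$ changes $\lambda$ into
$f(\lambda)$. Finite products are coproducts, and the space of Poincar\'e objects
commutes with filtered colimits \cite[\S\S1.4, 6.1]{CDH1}.
\item[(P3)] There is a closed symmetric monoidal structure. The bilinear and
linear parts of a tensor product are the external products of those of the
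factors. The internal hom is $\Fun^{\mathrm{ex}}(\cT,\cM)$ with quadratic functor
$u\mapsto\nat(Q_\cT,Q_\cM\circ u)$, and its Poincar\'e objects are the
Poincar\'e functors \cite[\S\S5.1, 5.2, 6.2]{CDH1}.
\item[(P4)] Call a Poincar\'e functor $j:\cM'\to\cM$ an \emph{embedding} if
$Q_{\cM'}\simeq Q_\cM\circ j$; it is then fully faithful. Its cofiber $\cM/\cM'$
is the Verdier quotient, with the left Kan extension of $Q_\cM$. The sequence
$\cM'\to\cM\to\cM/\cM'$ is a \emph{Karoubi sequence} \cite[\S1]{CDH2}.
\end{enumerate}

A \emph{localizing invariant} is a functor from Poincar\'e categories to spectra
which takes $0$ to $0$ and Karoubi sequences to fiber sequences. One example is
the nonconnective $K$-theory of the underlying category. Another is the
Karoubi--Grothendieck--Witt spectrum $\GW$ of \cite{CDH4}. It commutes with
filtered colimits, and in degrees $\ge0$ it agrees with the Grothendieck--Witt
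spectrum of \cite{CDH2}.

\begin{lem}\label{lem:generators}
A Poincar\'e functor is an embedding if it preserves bilinear and linear parts
on a set of objects which generates its source as a thick subcategory. If $F$ is
a localizing invariant, so is $F(\cC\otimes-)$ for every Poincar\'e category
$\cC$.
\end{lem}

\begin{proof}
Bilinear and linear parts are exact in each variable, so the first claim follows
from (P1). By (P3), $\cC\otimes-$ preserves cofibers. It preserves embeddings by
(P3) and the first claim, applied to the objects $x\otimes y$.
\end{proof}

Let $A$ be a monoid, and let $C_2$ act trivially on $\bS[A]$. Write $\lambda_A$
for $\bS[A]$, regarded as an $\bS[A]$-algebra through $\theta_2$. The Tate
diagonal of a suspension spectrum is induced by the diagonal of the space
\cite[Lemma IV.3.1]{NS}. Hence the canonical map $\lambda_A\to\bS[A]^{tC_2}$ is a
map of $\bS[A]$-algebras, where the target is an algebra through the Tate
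Frobenius.

\begin{defn}
Let $\cP(A)$ be $\Perf(\bS[A])$ with the quadratic functor
\[
Q_A(x)=\hom(x\otimes x,\bS[A])^{hC_2}\times_{\hom(x,\bS[A]^{tC_2})}
\hom(x,\lambda_A).
\]
For a monoid scheme $X$ of finite type, put $\cP(X)=\lim_x\cP(\cA_x)$.
\end{defn}

By \cite[\S5.4]{CDH1}, $\cP$ is a functor to commutative algebras in Poincar\'e
categories, and $\cP(A\wedge A')\simeq\cP(A)\otimes\cP(A')$ by (P3). The
underlying category of $\cP(X)$ is $\Perf(X_\bS)$, and its linear part is
$\lambda_X=\theta_{2*}\cO$. The maps $\bS[A]\to\bS[A]^{hC_2}$ and
$\bS[A]=\lambda_A$ define a natural map of $E_\infty$-rings
\begin{equation}\label{eq:rankone}
\bS[A]\to Q_A(\one),\qquad a\mapsto[a].
\end{equation}

\begin{lem}\label{lem:zariski}
If $F$ is a localizing invariant, then $F(X)\simeq\lim_xF(\cA_x)$.
\end{lem}

\begin{proof}
Let $U\subseteq X$ be open. By Thomason's theorem for spectral schemes
\cite[Proposition A.9]{CMNN}, $\Perf(U_\bS)$ is the quotient of $\Perf(X_\bS)$ by
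the kernel of restriction. Since $\lambda_X$ restricts to $\lambda_U$, properties
(P1), (P2) and (P4) show that $\cP(U)$ is the corresponding quotient of
$\cP(X)$. If $X=U\cup V$, then
$\cP(X)=\cP(U)\times_{\cP(U\cap V)}\cP(V)$, so the restrictions
$\cP(X)\to\cP(U)$ and $\cP(V)\to\cP(U\cap V)$ have the same kernel. Thus $F$ has
the Mayer--Vietoris property, and so does the limit in the statement. The two
agree on affine monoid schemes, and we conclude by induction on the number of
points.
\end{proof}

\begin{ex}\label{ex:forms}
Fix $m\in\{0,1,2\}$, and let $C_2$ act on a commutative ring $k$ by the sign
$(-1)^m$. Let $\cC^s(k)$ be $\Perf(k)$ with
$Q^s(x)=\hom(x\otimes x,k)^{hC_2}$; its linear part is $k^{tC_2}$. Replacing the
linear part by $\tau_{\ge m}k^{tC_2}$ gives the \emph{genuine} structure $Q^g$
and a Poincar\'e category $\cC^g(k)$. Write $\GW^s(k)$ and $\GW^g(k)$ for the
values of $\GW$. By Hebestreit and Steimle \cite[Theorem A]{HS}, for $n\ge0$ the
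group $\pi_n\GW^g(k)$ is the group $GW_n(k)$ of symmetric, alternating or
quadratic forms, according as $m$ is $0$, $1$ or $2$.

The Tate construction commutes with direct sums of abelian groups, so
$k^{tC_2}\otimes\bS[A]\simeq k[A]^{tC_2}$. By (P3) there are natural equivalences
\[
\cC^s(k)\otimes\cP(A)\simeq\cC^s(k[A]),\qquad
\cC^g(k)\otimes\cP(A)\simeq\cC^g(k[A]).
\]
By Lemma \ref{lem:zariski} and Zariski descent \cite[Corollary 4.4.2]{CHN}, the
localizing invariant $\GW(\cC^s(k)\otimes-)$ has the value $\GW^s(X_k)$ on $X$.
In the same way, $K(\Perf(\Lambda)\otimes-)$ has the value $K(X_\Lambda)$.
\end{ex}

\section{Dilations and bounded torsion}\label{sec:torsion}

Fix an integer $c\ge2$. Let $T=\{0,1,t,t^2,\dots\}$ be the free monoid on $t$,
and put $\cR=\cP(T)$. We regard $\cR_0=\cP(\{0,1\})$ as an $\cR$-algebra through
$t\mapsto0$.

\begin{defn}
A \emph{dilated module} is an $\cR$-module $\cM$ in Poincar\'e categories,
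together with an endofunctor $\theta$ which is semilinear over
$\theta_c:\cR\to\cR$. Its \emph{reduction} is the dilated module
$\ov\cM=\cM\otimes_\cR\cR_0$, and $i:\cM\to\ov\cM$ is the canonical functor. We
say that $\cM$ is \emph{bounded torsion} if some power of $t$ is null-homotopic
as a natural endomorphism of the identity functor of $\cM$.
\end{defn}

A global section $g$ of the structure sheaf makes $\cP(X)$ a dilated module,
with $t=g$ and $\theta=\theta_c$. Restriction along $\theta_c$ preserves limits
and colimits, so dilated modules have limits and colimits, computed in
Poincar\'e categories.

The image of $i$ generates $\ov\cM$ as a thick subcategory. Since $\bS$ is a
perfect $\bS[t]$-module, $i$ has an exact right adjoint $i_*$, and $i_*ix$ is the
cofiber of $t:x\to x$.

The quadratic functor $Q$ of $\cM$ takes values in modules over $Q_T(\one)$
\cite[\S5.3]{CDH1}, and hence in $\bS[t]$-modules by \eqref{eq:rankone}. Let
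$\mu:Q\to Q$ be multiplication by $[t]$. It scales forms by $t$, and is not to be
confused with the pullback $Q(t)$ along $t:x\to x$. Write $\ov Q$ for the
quadratic functor of $\ov\cM$.

\begin{lem}\label{lem:reduction}
Let $\cM$ be a dilated module.
\begin{enumerate}
\item $Q(t)\simeq\mu^2$.
\item There is a natural fiber sequence $Q\xrightarrow{\mu}Q\to\ov Q\circ i$. The
map induced by $\theta^l$ on its first term is the map $Q\to Q\circ\theta^l$
followed by $\mu^{c^l-1}$.
\item Reduction preserves Karoubi sequences.
\item For a conductor square, $\ov{\cP(Y)}\simeq\cP(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $Q(t)$ is multiplication by the form $t^*[1]\in\pi_0Q_T(\one)$. A
class in this group is determined by its bilinear and linear parts. This follows
from (P1), because the norm $\pi_0\bS[t]_{hC_2}\to\pi_0\bS[t]$ is multiplication
by $2$ on $\Z[t]$. Write $\lambda_T=\bS[u]$, so that $t$ acts as $u^2$ and $[t]$
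has linear part $u$. Both $t^*[1]$ and $[t]^2$ have bilinear part $t^2$ and
linear part $u^2$, so they are equal.

(2) The $\bS[t]$-module structure on $\ov Q$ is restricted along
$\bS[t]\to\bS$. Hence there is a map
\[
Q\otimes_{\bS[t]}\bS\to\ov Q\circ i,
\]
compatible with semilinear functors. It is an equivalence on bilinear parts,
because $i_*ix$ is the cofiber of $t$. To treat linear parts, write $\ov\cM$ as
the colimit of the bar construction $\cM\otimes\cR^{\otimes n}\otimes\cR_0$. By
(P2) and (P3), its linear part is the colimit of the images of the external
products $\lambda\boxtimes\lambda_T^{\boxtimes n}\boxtimes\bS$. After applying
$i_*$ this is the bar construction, formed over $\bS[t]$, which computes
$\lambda\otimes_{\lambda_T}\bS$. That is the cofiber of $u$ on $\lambda$, as
required.

The fiber of $Q\to\ov Q\circ i$ is therefore $Q\otimes_{\bS[t]}t\,\bS[t]$. The
last claim holds because $\theta_c^l$ sends the generator $t$ of this ideal to
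$t^{c^l-1}\cdot t$.

(3) Reduction is a left adjoint, so it preserves cofibers. It preserves
embeddings by (2) and Lemma \ref{lem:generators}.

(4) By Proposition \ref{prop:conductor}(1), $\cO_D$ is the cofiber of $g$ on
$\cO_Y$. So (2) and Lemma \ref{lem:generators} show that
$\ov{\cP(Y)}\to\cP(D)$ is an embedding. Its image generates, because pushforward
along the affine map $D_\bS\to Y_\bS$ is conservative.
\end{proof}

\begin{lem}\label{lem:retract}
The exact functor $\theta:\ov\cM\to\ov\cM$ is a retract of $i\,i_*\theta$.
\end{lem}

\begin{proof}
Put $P=\bS[t]$. The functor $\theta$ factors as
\[
\cM\otimes_P\bS\longrightarrow\cM\otimes_PP/t^c\xrightarrow{\ \rho\ }
\cM\otimes_P\bS,
\]
so it suffices to split the counit $i\,i_*\rho\to\rho$. Both functors come from
$P$-linear functors $\Perf(P/t^c)\to\Perf(\bS)$, that is, from modules over
$W=P/t^c\otimes_P\bS$. The counit comes from the multiplication
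$\bS\otimes_P\bS\to\bS$.

Give $t$ weight $1$. Then $W$ is concentrated in weights $0$ and $c$, and the
multiplication is a map of graded $W$-modules whose fiber $L$ is concentrated in
weight $1$. The bar resolution builds $\bS$ from free $W$-modules with generators
in weights divisible by $c$. As $c\ge2$, every graded map $\bS\to L[1]$ is null.
Thus the multiplication has a section.
\end{proof}

A map $f:\cM\to\cM'$ of dilated modules is a \emph{$\theta$-equivalence} if
\[
\varinjlim\nolimits_\theta\Map(\cT,\cM)\to\varinjlim\nolimits_\theta\Map(\cT,\cM')
\]
is an equivalence for every Poincar\'e category $\cT$. Here $\Map$ is the space
of Poincar\'e functors. These maps satisfy two-out-of-three and are stable under
base change. Taking $\cT=\cM'$ and then $\cT=\cM$, we find an integer $l$ and a
Poincar\'e functor $s:\cM'\to\cM$ with
\begin{equation}\label{eq:inverse}
fs\simeq\theta^l,\qquad sf\simeq\theta^l.
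\end{equation}
In turn, \eqref{eq:inverse} implies that $F^\theta(f)$ is bijective on homotopy
groups for \emph{every} functor $F$ to spectra.

\begin{prop}\label{prop:torsion}
If $\cM$ is bounded torsion, then $i:\cM\to\ov\cM$ is a $\theta$-equivalence.
\end{prop}

\begin{proof}
By (P2) and (P3) it suffices to prove, for each $\cT$, that
\[
I:\varinjlim\nolimits_\theta\Fun^{\mathrm{ex}}(\cT,\cM)\to
\varinjlim\nolimits_\theta\Fun^{\mathrm{ex}}(\cT,\ov\cM)
\]
is an equivalence of Poincar\'e categories. Suppose that $t^N$ is null on the
identity of $\cM$. Then $\mu^{2N}\simeq Q(t^N)$ is null, by Lemma
\ref{lem:reduction}(1).

Let $u:\cT\to\cM$ be exact. By Lemma \ref{lem:reduction}(2), the fiber of the map
induced by $I$ on quadratic functors at $u$ is the colimit of the spectra
$\nat(Q_\cT,Q\circ\theta^nu)$, along transition maps whose $l$-fold composites
factor through $\mu^{c^l-1}$. These composites are null once $c^l>2N$. Hence $I$
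is an embedding.

For an exact functor $v:\cT\to\ov\cM$, Lemma \ref{lem:retract} exhibits
$\theta v$ as a retract of $i(i_*\theta v)$. A sequential colimit of idempotent
complete stable categories is idempotent complete, so $I$ is essentially
surjective.
\end{proof}

\section{A descent theorem for localizing invariants}\label{sec:descent}

We now show that conductor squares become Mayer--Vietoris squares after
dilating.

\begin{thm}\label{thm:descent}
For every conductor square, every localizing invariant $F$ and every $c\ge2$, the
following square is homotopy cartesian:
\[
\begin{CD}
F^{(c)}(A) @>>> F^{(c)}(Y)\\ @VVV @VVV\\ F^{(c)}(Z) @>>> F^{(c)}(D).
\end{CD}
\]
\end{thm}

Write $\cX,\cY,\cZ,\cD$ for $\cP(A),\cP(Y),\cP(Z),\cP(D)$. They are dilated
modules, with $t=g$. Since $g=0$ on $Z$ and on $D$, the element $t$ is null on
the identity functors of $\cZ$ and $\cD$.

The category $\cX$ is generated by $\one$. On this object, both the bilinear and
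the linear parts of the four quadratic functors form the square of Proposition
\ref{prop:conductor}(2). By Lemma \ref{lem:generators},
\begin{equation}\label{eq:embed}
\cX\to\cY\times_\cD\cZ\quad\text{is an embedding.}
\end{equation}

By (P2), the orthogonal sum $\cZ\times\cD\to\cD$, $(z,d)\mapsto z|_D\oplus d$, is
a map of dilated modules. Form the pullback
\[
\cH=\cY\times_\cD(\cZ\times\cD),
\]
and let $p:\cH\to\cY$ be the projection. An object of $\cH$ is a triple $(y,z,d)$
with an equivalence $y|_D\simeq z|_D\oplus d$. The inclusions of the two factors
of $\cZ\times\cD$ are embeddings. Their base changes, together with
\eqref{eq:embed}, give embeddings of dilated modules
\[
j_Y:\cY\to\cH,\quad y\mapsto(y,0,y|_D),\qquad\qquad
j_X:\cX\to\cH,\quad x\mapsto(x|_Y,x|_Z,0).
\]
Here $pj_Y$ is the identity and $pj_X$ is the pullback $\cX\to\cY$. Let
$\cG\subseteq\cH$ be the thick subcategory generated by the two images. It is
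stable under the duality, under $\cR$ and under $\theta$, so it is a dilated
module.

\begin{lem}\label{lem:factor}
Let $u$ and $u'$ be two functors to $\cG$ with $pu\simeq pu'$. Then the natural
transformation $t^2:u\to u$ factors through $u'$.
\end{lem}

\begin{proof}
The fiber of $\hom(y,y')\to\hom(y|_D,y'|_D)$ is $\hom(y,y')$, mapping in by
multiplication by $t$. So for functors $v=(y,z,d)$ and $v'=(y',z',d')$ to $\cG$
there is a fiber sequence
\[
\nat(pv,pv')\xrightarrow{\ \iota\ }\nat(v,v')\longrightarrow
\nat(z,z')\oplus\nat(d,d'),
\]
natural in $v$ and $v'$, in which $p\iota$ is multiplication by $t$. Identify
$pu$ with $pu'$, and put $\alpha=\iota(\id):u\to u'$ and
$\beta=\iota(\id):u'\to u$. By naturality,
$\beta\alpha\simeq\iota(p\alpha)\simeq\iota(t)$.

Since $t$ is null on $\cZ$ and $\cD$, the transformation $t:u\to u$ equals
$\iota(\eta)$ for some $\eta$. Applying $p$ gives $t\eta\simeq t$. Therefore
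$t^2\simeq\iota(t\eta)\simeq\iota(t)\simeq\beta\alpha$.
\end{proof}

\begin{lem}\label{lem:quotients}
The dilated modules $\cG/\cY$ and $\cG/\cX$ are bounded torsion.
\end{lem}

\begin{proof}
Composition with a quotient functor is fully faithful on exact functors. It is
therefore enough to show that a power of $t$ is null on each of the two quotient
functors. By Lemma \ref{lem:factor}, $t^2:\id_\cG\to\id_\cG$ factors through
$j_Yp$. This settles $\cG/\cY$. For $q:\cG\to\cG/\cX$, it reduces us to finding
$N$ such that $t^N$ is null on $u=qj_Y$.

Extend $u$ to a colimit-preserving functor $\QCoh(Y_\bS)\to\Ind(\cG/\cX)$. Its
right adjoint $u^R$ also preserves colimits. By Lemma \ref{lem:factor}, applied
to the objects $j_Y\cO$ and $j_X\one$, the element $t^2$ is null on $u(\cO)$, so
$u(\cO[1/g])=0$. Since $Y\setminus D$ is affine, every object $y[1/g]$ lies in
the localizing subcategory generated by $\cO[1/g]$. Hence $u[1/t]=0$, and so
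$(u^Ru)[1/t]=0$.

Colimit-preserving endofunctors of $\QCoh(Y_\bS)$ are the same as objects of
$\QCoh(Y_\bS\times Y_\bS)$, the identity corresponding to the structure sheaf of
the diagonal \cite[Theorem 1.2]{BFN}. This sheaf is perfect. Indeed, $Y$ is
separated, and for a smooth monoid $S$ the bimodule $\bS[S]$ is a tensor product
of cofibers of maps $x\otimes1-1\otimes x$. Thus the identity functor is a
compact object. It follows that the unit $\id\to u^Ru$ is killed by some $t^N$.
By adjunction, $t^N$ is null on $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
For a dilated module $\cM$, let $F^\theta(\cM,t)$ be the fiber of
$F^\theta(\cM)\to F^\theta(\ov\cM)$. This functor takes Karoubi sequences to
fiber sequences by Lemma \ref{lem:reduction}(3), and it vanishes on bounded
torsion modules by Proposition \ref{prop:torsion}. By Lemma \ref{lem:quotients},
it takes $j_X$ and $j_Y$ to equivalences. As $pj_Y=\id$, it takes $p$ to an
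equivalence as well. Hence
\[
F^\theta(\cX,t)\xrightarrow{\ \simeq\ }F^\theta(\cY,t).
\]
Since $\ov\cY\simeq\cD$, it remains to show that the composite
$\ov\cX\to\ov\cZ\to\cZ$ becomes an equivalence under $F^\theta$.

The action maps $\ov\cZ\to\cZ$ and $\ov\cD\to\cD$ are left inverse to $i$, so
they are $\theta$-equivalences by Proposition \ref{prop:torsion}. The composite
$\ov\cY\to\ov\cD\to\cD$ is an equivalence. Therefore $\ov\cY\to\ov\cD$ is a
$\theta$-equivalence, and so is its base change
\[
f:\ov\cY\times_{\ov\cD}\ov\cZ\to\ov\cZ .
\]
By \eqref{eq:embed} and Lemmas \ref{lem:reduction}(2) and \ref{lem:generators},
$\ov\cX$ embeds in the source of $f$. Choose $s$ as in \eqref{eq:inverse}. Then
$s(\one)\simeq sf(\one)\simeq\one$ belongs to $\ov\cX$. Since $\one$ generates
$\ov\cZ$, the functor $s$ takes its values in $\ov\cX$. Thus \eqref{eq:inverse}
holds for $\ov\cX\to\ov\cZ$, which finishes the proof.
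\end{proof}

\section{Forms over regular rings}\label{sec:regular}

To apply Theorem \ref{thm:main} to forms we need homotopy invariance over
regular rings. We keep the notation of Example \ref{ex:forms}. For a functor $E$
on rings, $NE(k)$ is the fiber of the map $E(k[t])\to E(k)$ given by
$t\mapsto0$.

\begin{prop}\label{prop:regular}
Let $k$ be a regular commutative domain. Then $N\GW^s(k)\simeq0$. Moreover
$\pi_nN\GW^g(k)=0$ for $n\ge0$, except possibly when $m=2$, $n=0$ and $k$ has
characteristic $2$.
\end{prop}

In finite Krull dimension the first assertion is in \cite[\S6.3]{CHN}.
Schlichting \cite{Sch} proved the second for $m\le1$, when $k$ has finite
dimension and contains a field or is smooth over a Dedekind domain. Because we
need all regular rings and all three types of form, we give a proof by algebraic
surgery, in the manner of \cite[\S1]{CDH3}. The identity \eqref{eq:wu} below is
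of the kind that underlies Weiss's twisted $Q$-groups \cite{We}.

Put $V_k=\tau_{<m}k^{tC_2}$, so that there is a cofiber sequence
$Q^g\to Q^s\to\hom(-,V_k)$. Let $r=2m-2$ if $k$ has characteristic $2$, and
$r=2m-3$ otherwise.

\begin{lem}\label{lem:tate}
The module $V_k$ is a filtered colimit of bounded complexes $y$ of finitely
generated projective $k$-modules, concentrated in degrees $\le m-1$. The
complexes $y\otimes_kV_k$ and $V_k\otimes_kV_k$ are $r$-truncated.
\end{lem}

\begin{proof}
The group $\pi_jk^{tC_2}$ is $k/2$ if $j\equiv m\pmod 2$, and is the $2$-torsion
of $k$ otherwise. In both cases $k$ acts through squares. Let $M$ be $k/2$ with
this action. If $x_1,\dots,x_d$ is a regular system of parameters of $k_\fp$,
then
\[
\Tor^k_j(k(\fp),M)=H_j(x_1^2,\dots,x_d^2;k_\fp/2)
=\Tor_j^{k_\fp}\bigl(k_\fp/(x_1^2,\dots,x_d^2),\,k_\fp/2\bigr).
\]
This vanishes for $j\ge2$, and for $j\ge1$ in characteristic $2$. Residue fields
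detect flat dimension over a Noetherian ring \cite[\S5]{AF}. So $M$ has flat
dimension at most $1$, and it is flat in characteristic $2$.

In characteristic $2$, the homotopy groups of $V_k$ are thus flat and lie in
degrees $\le m-1$. Otherwise they have flat dimension at most $1$ and lie in
degrees $\le m-2$. In either case, each $\tau_{\ge j}V_k$ is represented by a
bounded complex of flat modules in degrees $\le m-1$. Lazard's theorem, applied
one degree at a time, shows that any map from a perfect complex to $V_k$ factors
through a complex $y$ as in the statement. This proves the first claim. The
second follows by adding the bounds on the degrees.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
The functor $\Psi=N\GW^s$ on schemes has the Mayer--Vietoris property and
vanishes on regular schemes of finite dimension \cite[Corollary 4.4.2,
\S6.3]{CHN}. On rings it commutes with filtered colimits, because $\GW$ and
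$\cC^s$ do. Given $\xi\in\pi_n\Psi(k)$, let $U\subseteq\Spec k$ be maximal among
the open sets on which $\xi$ vanishes, and suppose that $\fp\notin U$. Then $\xi$
vanishes on a neighborhood $U'$ of $\fp$, and the obstruction to its vanishing on
$U\cup U'$ lies in $\pi_{n+1}\Psi(U\cap U')$. As $U'$ shrinks, these groups have
colimit $\pi_{n+1}\Psi(U\cap\Spec k_\fp)=0$. This contradicts maximality, so
$\Psi(k)\simeq0$.

Let $\Phi$ be the fiber of $\GW^g\to\GW^s$. It now suffices to prove that
$\pi_nN\Phi(k)=0$ for $n\ge r-1$. Fix such an $n$, let $R$ be $k$ or $k[t]$, and
put $V=V_R$.

The two structures have the same duality, so $\Phi$ is also the fiber of the map
$L^g\to L^s$ of $L$-spectra; see \cite[Main Theorem]{CDH2} and
\cite[Proposition B]{CDH4}. Let $\cE$ be the pullback of the metabolic category
$\Met\cC^s(R)\to\cC^s(R)$ along $\cC^g(R)\to\cC^s(R)$. Its objects are the arrows
$w\to x$ in $\Perf(R)$, and
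\[
Q_\cE(w\to x)=\fib\bigl(Q^g(x)\to Q^s(w)\bigr).
\]
The functor $L$ preserves this pullback and vanishes on metabolic categories
\cite{CDH2}. Hence $\pi_n\Phi(R)=L_n(\cE)$.

A class in this group is represented by an object $e=(w\to x)$ with a
nondegenerate form $q\in\pi_nQ_\cE(e)$. The obstruction to lifting $q$ to
$\Met\cC^g(R)$ is its image
\[
v\in\pi_{n+1}\hom(w,V).
\]
If $v=0$, then $[e]=0$ in $L_n(\cE)$. In general $v$ factors through some
$y\to V$ as in Lemma \ref{lem:tate}, which gives a map $e\to(y[-n-1]\to0)$. The
dual of this map is a map $z\to e$, where $z=(y^\vee\to0)$. The restriction of
$q$ to $z$ defines
\[
o(e)\in\varinjlim\nolimits_y\pi_{n+1}Q^s(y^\vee)
=\pi_{n+1}(V\otimes_RV)^{hC_2}.
\]
The equality holds because the complexes $y\otimes y$ are uniformly truncated.

\emph{Claim 1: $[e]=0$ if and only if $o(e)=0$.} If $[e]=0$, then $e$ has a
Lagrangian $\ell\to e$ \cite[\S2.3]{CDH1}. As $v$ vanishes on $\ell$, it factors
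through $e/\ell$. Dually, for a suitable $y$ the map $z\to e$ factors through
$\ell$, so $o(e)=0$.

Conversely, if $o(e)=0$ we can choose $y$ so that $q|_z=0$, and perform surgery
on $z\to e$ \cite[\S1.1]{CDH3}. Let $\chi$ be the fiber of $e\to(y[-n-1]\to0)$.
The result of the surgery is a Poincar\'e object $e'=\chi/z$, cobordant to $e$,
whose form agrees with $q$ on $\chi$. Its obstruction $v'$ therefore vanishes on
$\chi$, and so comes from
\[
\pi_{n+1}\hom(y^\vee[1],V)=\pi_{n+2}(y\otimes_RV).
\]
This group is zero, since $n+2>r$. Thus $[e]=[e']=0$, proving the claim.

For $n\ge r$ the group containing $o(e)$ is zero, and we are done. Let $n=r-1$
and $R=k[t]$. By Example \ref{ex:forms}, $V=V_k\otimes\bS[u]$ with $t=u^2$. We
may therefore take $y=(y_0\oplus y_0u)\otimes_kR$, with $y_0\to V_k$ as in Lemma
\ref{lem:tate}. Giving $u$ degree $1$, we obtain gradings on $Q^s(y^\vee)$ and on
$V\otimes_RV$.

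\emph{Claim 2: $o(e)$ has degree $0$.} There are two maps
\[
b,\psi:\pi_r(V\otimes_RV)^{hC_2}\to\pi_r(V\otimes_RV).
\]
The map $b$ takes the underlying bilinear form. It preserves degrees, and it is
injective because $V\otimes_RV$ is $r$-truncated. The map $\psi$ is induced by
$Q^s(y^\vee)\to\hom(y^\vee,V)$. It is zero on the cross terms between $y_0$ and
$y_0u$. It sends the summand $Q^s((y_0u^a)^\vee)\,t^j$, of degree $2a+2j$, into
$y_0u^a\otimes V_ku^j$, of degree $a+j$. Thus $\psi$ halves degrees.

By naturality, $\psi(o(e))$ is represented by the restriction of $v$ to $z$. This
restriction factors through the composite $z\to e\to(y[-n-1]\to0)$, which is the
bilinear form underlying $q|_z$. Hence
\begin{equation}\label{eq:wu}
\psi(o(e))=\pm\,b(o(e)).
\end{equation}
If the highest nonzero component of $o(e)$ had degree $d>0$, then in degree $d$
the left side of \eqref{eq:wu} would be zero and the right side would not. This
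proves Claim 2.

Finally, suppose that $[e]$ maps to zero under $t\mapsto0$. That map induces the
projection onto the component of degree $0$, so this component of $o(e)$ vanishes
by Claim 1. By Claim 2, $o(e)=0$, and by Claim 1 again, $[e]=0$.
\end{proof}

\section{Main theorem}\label{sec:main}

Call a spectrum \emph{negative} if it is $(-1)$-truncated. Negative spectra are
closed under limits and filtered colimits. Call a localizing invariant $F$
\emph{admissible} if $F(S)$ is negative for every smooth monoid $S$.

\begin{lem}\label{lem:colimit}
Let $X$ be a monoid scheme of finite type with torsionfree units. If $F$ is
admissible and $c\ge2$, then $F^{(c)}(X)$ is negative.
\end{lem}

\begin{proof}
We use induction on the rank, the empty scheme being trivial. By Lemma
\ref{lem:zariski}, $F^{(c)}(X)$ is a finite limit of the spectra
$F^{(c)}(\cA_x)$, so we may assume that $X=\MSpec(A)$. We use a second induction,
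on the number of points.

The ideal $\mathfrak n$ of nilpotent elements of $A$ is finitely generated. A
power of $\theta_c$ therefore factors through $A/\mathfrak n$, and
$F^{(c)}(A)\simeq F^{(c)}(A/\mathfrak n)$. So we may assume that
$\mathfrak n=0$, and choose a conductor square. The spectrum $F^{(c)}(Y)$ is
negative by Lemma \ref{lem:zariski}, since the stalks of $Y$ are smooth. The
schemes $D$ and $Z$ have torsionfree units, and the rank of $Z$ is at most that
of $A$. By Proposition \ref{prop:conductor}(3) and the two inductions,
$F^{(c)}(D)$ and $F^{(c)}(Z)$ are negative. Now apply Theorem \ref{thm:descent}.
\end{proof}

To reach every large integer $c$, including large primes, we dilate in two
variables at once. Put
\[
F_2(X)=\lim\nolimits_xF(\cA_x\wedge\cA_x),
\]
and let $\sigma$ be the endomorphism induced by $\theta_2\wedge\theta_3$.

\begin{lem}\label{lem:uniform}
Let $X$ be as in Lemma \ref{lem:colimit}. There is an integer $N\ge1$ such that
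$\sigma^N$ is zero on $\pi_0F_2(X)$ for every admissible $F$.
\end{lem}

\begin{proof}
We first show that the colimit of $F_2(X)$ along $\sigma$ is negative. The limit
defining $F_2$ is finite, so it suffices to treat $F(A\wedge A)$ for a stalk $A$.
Consider the localizing invariant
\[
F'(\cM)=\varinjlim\nolimits_{\theta_3}F(\cM\otimes\cP(A)).
\]
For a smooth monoid $S$ the invariant $F(\cP(S)\otimes-)$ is admissible, so
$F'(S)$ is negative by Lemma \ref{lem:colimit}. Thus $F'$ is admissible, and
$(F')^{(2)}(A)$ is negative by the same lemma. This spectrum is the colimit of
$F(A\wedge A)$ along $\sigma$.

Suppose now that no $N$ works. For each $N$ choose an admissible invariant $E_N$
and a class $\xi_N\in\pi_0(E_N)_2(X)$ with $\sigma^N\xi_N\ne0$. The product
$F=\prod_NE_N$ is admissible, and no power of $\sigma$ kills
$(\xi_N)_N\in\pi_0F_2(X)$. This contradicts the first paragraph.
\end{proof}

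\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $N$ from Lemma \ref{lem:uniform}, and put $c_0=6^N+1$. Every $c\ge c_0$ can
be written as $2^Na+3^Nb$ with $a,b\ge1$. For any monoid $A$, the dilation
$\theta_c$ is then the composite
\[
A\xrightarrow{\ \mathrm{diag}\ }A\wedge A
\xrightarrow{\ (\theta_2\wedge\theta_3)^N\ }A\wedge A
\xrightarrow{\ \theta_a\wedge\theta_b\ }A\wedge A
\xrightarrow{\ \mathrm{mult}\ }A,
\]
naturally in $A$. By Lemma \ref{lem:zariski}, the endomorphism $\theta_c$ of
$F(X)$ factors through the endomorphism $\sigma^N$ of $F_2(X)$. So it is zero on
$\pi_0F(X)$ whenever $F$ is admissible.

For (1), apply this to $\Omega^nF$, which is admissible for $n\ge n_0$. For (2),
apply it to the admissible invariant $\cM\mapsto\hom(F(X),F(\cM))$ and to the
class of the identity map of $F(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:schemes}]
By Lemma \ref{lem:generators} and Example \ref{ex:forms}, the first fiber is the
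value on $X$ of the localizing invariant
\[
\cM\mapsto\fib\bigl(\GW(\cC^s(k)\otimes\cM)\to
|\GW(\cC^s(k[\Delta^\bullet])\otimes\cM)|\bigr).
\]
If $S$ is smooth then $k[S]$ is regular, so this invariant vanishes on $S$ by
Proposition \ref{prop:regular}. The second fiber is treated in the same way; the
ring $\Lambda[S]$ is $K$-regular by the Fundamental Theorem of $K$-theory. In
both cases Theorem \ref{thm:main}(2) applies. The last sentence follows because
every sufficiently long product of the $c_i$ exceeds $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
The groups $GW_n$ commute with filtered colimits of rings. The first assertion
therefore follows from the second, and we may assume that $A$ is finitely
generated. Choose a homomorphism $\deg:A\to\mathbb N$ which is positive on
$A\setminus\{1\}$. Take $c_0$ from Theorem \ref{thm:main} for $\MSpec(A_+)$, and
let $c\ge c_0$.

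Let $F(\cM)$ be the fiber of
$\GW(\cC^g(k)\otimes\cM\otimes\cR)\to\GW(\cC^g(k)\otimes\cM)$. This is a
localizing invariant, and $F(B)=N\GW^g(k[B])$ for every monoid $B$. By
Proposition \ref{prop:regular}, it satisfies the hypothesis of Theorem
\ref{thm:main}(1) with $n_0=0$, or with $n_0=1$ for quadratic forms in
characteristic $2$. So the endomorphism $\theta_c\otimes1$ of $k[A][t]$, which
fixes $t$, is zero on $NGW_n(k[A])$.

Define $\delta:k[A]\to k[A][t]$ by $\delta(a)=at^{\deg a}$. Setting $t=0$ turns
$\delta$ into the augmentation onto $k$, and setting $t=1$ turns it into the
identity. If $\xi\in GW_n(k[A])$ is killed by the augmentation, then
$\delta\xi\in NGW_n(k[A])$. Hence
\[
\theta_c\xi=\bigl((\theta_c\otimes1)\delta\xi\bigr)\big|_{t=1}=0.
\]
Such classes $\xi$ form a complement to $GW_n(k)$, which proves the second
assertion.

It remains to treat the excluded case. Let $k$ have characteristic $2$, and pick
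$a\ne1$ in $A$. The quadratic form $x^2+xy+ay^2$ is nondegenerate. Its image
under $\theta_c$ has Arf invariant $a^c$ in $k[A]/\{f^2+f\}$. If this image came
from $GW_0(k)$, then $f^2+f-a^c$ would be constant for some $f$. Passing to a
finitely generated submonoid, we may grade as above. The element $f$ is not
constant; let $i$ and $j$ be the least and the greatest positive degrees
occurring in it. Since $k[A]$ is a domain, $f^2+f$ has nonzero components in the
two different degrees $i$ and $2j$, whereas $a^c$ is homogeneous. So no dilation
carries the class of this form into $GW_0(k)$.
\end{proof}

\begin{rem}
The hypothesis on units cannot be dropped from Theorem \ref{thm:main}. For
$A=(C_2)_+$ every odd dilation is the identity, while
$NK_1(\mathbb F_2[C_2])\ne0$.
\end{rem}

\begin{rem}
The integer $c_0$ of Theorem \ref{thm:main} cannot be bounded in terms of the
rank. If $A$ consists of $1$ and the $t^j$ with $j\ge d$, then
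$\operatorname{Pic}\Q[A]=(\Q[t]/t^d)^\times/\Q^\times$. The dilation $\theta_c$
sends the class of $1+t$ to that of $1+t^c$, which is nontrivial for $c<d$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AF} L.~Avramov and H.-B.~Foxby, \emph{Homological dimensions of
unbounded complexes}, J. Pure Appl. Algebra 71 (1991), 129--155.

\bibitem{BM} R.~Basu and M.~A.~Mathew, \emph{$K_1$-stability of symplectic
modules over monoid algebras}, arXiv:2504.19492.

\bibitem{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral transforms and
Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010),
909--966.

\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector
affine Grassmannian}, Invent. Math. 209 (2017), 329--423.

\bibitem{BD} I.~Burban and Y.~Drozd, \emph{Tilting on non-commutative rational
projective curves}, Math. Ann. 351 (2011), 665--709.

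\bibitem{CDH1} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi,
D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian $K$-theory for stable
$\infty$-categories I: Foundations}, arXiv:2009.07223.

\bibitem{CDH2} \bysame, \emph{II: Cobordism categories and additivity},
arXiv:2009.07224.

\bibitem{CDH3} \bysame, \emph{III: Grothendieck--Witt groups of rings},
arXiv:2009.07225.

\bibitem{CDH4} \bysame, \emph{IV: Karoubi--Grothendieck--Witt theory},
arXiv:2611.13248.

\bibitem{CHN} B.~Calm\`es, Y.~Harpaz and D.~Nardin, \emph{A motivic spectrum
representing hermitian $K$-theory}, arXiv:2402.15136.

\bibitem{CMNN} D.~Clausen, A.~Mathew, N.~Naumann and J.~Noel, \emph{Descent in
algebraic $K$-theory and a conjecture of Ausoni--Rognes}, J. Eur. Math. Soc. 22
(2020), 1149--1200.

\bibitem{CHWWp} G.~Corti\~nas, C.~Haesemeyer, M.~Walker and C.~Weibel, \emph{The
$K$-theory of toric varieties in positive characteristic}, J. Topol. 7 (2014),
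247--286.

\bibitem{CHWWm} \bysame, \emph{Toric varieties, monoid schemes and $cdh$
descent}, J. Reine Angew. Math. 698 (2015), 1--54.

\bibitem{CHWW} \bysame, \emph{The $K$-theory of toric schemes over regular rings
of mixed characteristic}, arXiv:1703.07881.

\bibitem{Fu} W.~Fulton, \emph{Introduction to toric varieties}, Princeton
University Press, 1993.

\bibitem{Gu05} J.~Gubeladze, \emph{The nilpotence conjecture in $K$-theory of
toric varieties}, Invent. Math. 160 (2005), 173--216.

\bibitem{Gu08} \bysame, \emph{Global coefficient ring in the nilpotence
conjecture}, Proc. Amer. Math. Soc. 136 (2008), 499--503.

\bibitem{HS} F.~Hebestreit and W.~Steimle, \emph{Stable moduli spaces of
hermitian forms}, arXiv:2103.13911.

\bibitem{KSW} M.~Karoubi, M.~Schlichting and C.~Weibel, \emph{Grothendieck--Witt
groups of some singular schemes}, arXiv:2004.07779.

\bibitem{KST} M.~Kerz, F.~Strunk and G.~Tamme, \emph{Algebraic $K$-theory and
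descent for blow-ups}, Invent. Math. 211 (2018), 523--577.

\bibitem{LT} M.~Land and G.~Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of
Math. 190 (2019), 877--930.

\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology},
Acta Math. 221 (2018), 203--409.

\bibitem{Sch} M.~Schlichting, \emph{Symmetric versus genuine symmetric forms in
Hermitian $K$-theory}, arXiv:2503.14288.

\bibitem{We} M.~Weiss, \emph{Surgery and the generalized Kervaire invariant, I},
Proc. London Math. Soc. 51 (1985), 146--192.

\end{thebibliography}

\end{document}
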